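\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Planar Graphs Have at Least $18^{n/6}$ Correspondence Colourings with Five Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a planar graph on $n\ge3$ vertices has at least $60\cdot18^{(n-3)/6}$ colourings for each 5-correspondence assignment. The base $18^{1/6}>1.618$ improves on the base $2^{1/67}$ of Postle and Smith-Roberge and the base $2^{1/7}<1.105$ of Dvo\v{r}\'ak and Smith-Roberge. No base larger than $2$ is possible. The same base holds for extensions of a precoloured triangle, and hence for $K_5$-minor-free graphs. The proof is a weighted induction along the outer cycle, and uses neither hyperbolicity nor polynomials.
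\end{abstract}

\section{Introduction}

\subsection{Results}

Graphs are finite and simple, and $v(G)$ is the number of vertices of $G$. Birkhoff and Lewis \cite{BL} proved that a planar graph on $n\ge3$ vertices has at least $60\cdot2^{n-3}$ proper 5-colourings. Equality holds for planar 3-trees. For lists of size five, Thomassen proved that a colouring exists \cite{T94}, and later that there are at least $2^{n/9}$ of them \cite{T07}. Bosek et al.\ \cite{B} raised this to $5^{n/4}$. We study the following generalization of list colouring, due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{definition}
A \emph{5-correspondence assignment} $(L,M)$ gives each vertex $v$ a list $L(v)$ of at least five colours, and each edge $uv$ a matching $M_{uv}$ between the colours of $u$ and those of $v$. Matched colours \emph{conflict}, and other pairs are \emph{compatible}. An \emph{$(L,M)$-colouring} chooses one colour from each list without creating a conflict.
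\end{definition}

Langhede and Thomassen \cite{LT} conjectured that planar graphs have exponentially many such colourings. Postle and Smith-Roberge \cite{PS} proved this with the bound $2^{n/67}$. Dvo\v{r}\'ak and Smith-Roberge \cite{DS} recently obtained $2^{n/7}$. Our main result is the following.

\begin{thm}\label{main}
A planar graph on $n\ge3$ vertices has at least $60\cdot18^{(n-3)/6}$ distinct $(L,M)$-colourings for every 5-correspondence assignment $(L,M)$.
\end{thm}

The bound exceeds $2^{0.69n}$. It follows from a statement about extensions.

\begin{thm}\label{triangle}
Let $(L,M)$ be a 5-correspondence assignment for a planar graph $G$. Every $(L,M)$-colouring of a triangle of $G$ has at least $18^{(v(G)-3)/6}$ extensions to $G$.
\end{thm}

\begin{cor}\label{minor}
Theorem \ref{main} holds for all $K_5$-minor-free graphs.
\end{cor}

The best bound one could hope for in Theorem \ref{main} is that of Birkhoff and Lewis. We do not reach it; see Section \ref{further}.

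\subsection{Comparison to Earlier Methods}

The proof in \cite{B} is algebraic and needs a linear factor for each edge, which an arbitrary matching on five colours does not supply. The proof in \cite{PS} uses a hyperbolicity theorem, and the proof in \cite{DS} uses weak degeneracy.

Our argument is closest to Thomassen's. The induction with a precoloured edge and outer lists of size three is from \cite{T94}. Discounting lists of size three, and treating a precoloured three-vertex path with wheel-like exceptions, are ideas of \cite{T07}. Our tight gadgets are a variant of the generalized wheels and multi-wheels of \cite{T07,LT}. Postle and Thomas \cite{PT} pass sets of colourings from one outer edge to another, and our stars resemble their dictatorships.

\subsection{Outline of Paper}

Section \ref{tools} defines the objects of the induction and analyses the wheel-like exceptions. Section \ref{count} proves a technical theorem and deduces the results above. Section \ref{further} discusses what remains open.

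\subsection{Proof Overview}

Colouring and deleting an outer vertex may leave the next outer vertex with only two colours. We move this shortage along the outer cycle. After each move, the colourings of the deleted part are recorded in a matrix indexed by the colours at the two ends of an outer edge.

Three usable entries in one column let the shortage move forwards, and three in one row let it move backwards. The count grows when the matrix contains two such triples. For certain matchings it contains only one. In that case we stop, and keep the matrix as a special constraint on the edge, called a flaw. A flaw costs a factor $\sqrt2$, which is repaid when the next shortage is created.

\section{Toolbox}\label{tools}

Throughout the paper,
\[
\beta=18^{1/6}\approx1.619,\qquad \alpha=\frac{\beta^2}3\approx0.874,\qquad \lambda=\alpha\beta=\sqrt2,\qquad \gamma=\frac\alpha2=\frac1{\lambda\beta}.
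\]

\subsection{Boards}

A \emph{near-triangulation} is a 2-connected plane graph whose bounded faces are triangles. A \emph{chord} always means a chord of the outer cycle.

\begin{definition}
A \emph{board} is a near-triangulation with lists and conflicts as follows. Every interior vertex has five colours. Every outer vertex is \emph{fixed} (one colour), \emph{small} (three colours) or \emph{large} (four colours). Fixed colours are pairwise compatible.

Some vertex-disjoint outer edges with both ends small may be designated \emph{flaws}. A flaw has a \emph{tail} with colours $1,2,3$ and a \emph{head} with colours $p,q,q'$. The head also receives a \emph{spare} colour $s$, but is still called small. The colours $1$, $2$ and $3$ are compatible exactly with
\[
\{q,q'\},\qquad \{p,s\},\qquad \{p,q,q'\},
\]
respectively. On every other edge the conflicts form a matching.
\end{definition}

Let $Z(G)$ be the number of colourings of a board $G$. A vertex $v$ has weight $w(v)=\beta$ if it is interior or large, $w(v)=\alpha$ if it is small, and $w(v)=1$ if it is fixed. If $G$ has $f$ flaws, put
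\[
w(G)=\lambda^{-f}\prod_{v}w(v).
\]

Since we seek lower bounds, we may always add conflicts and discard colours. We also use three conventions.
\begin{itemize}
\item When a fixed vertex is deleted, its neighbours lose the conflicting colours. Its interior neighbours become large, so their weights do not change.
\item A neighbour of a fixed vertex that has two colours compatible with it can be made small, by adding a dummy colour that conflicts with the fixed colour.
\item A colour is \emph{admissible} in a subgraph unless it is the spare of a flaw in that subgraph. Fixing one end of a flaw to an admissible colour leaves at least two compatible colours at the other end. By the previous convention, the flaw then becomes an ordinary edge.
\end{itemize}

\subsection{Tight Gadgets}

A \emph{gadget} with \emph{spine} $abc$ is a near-triangulation $R$ in a board, bounded by the path $abc$ and an $a$--$c$ path of the board's outer cycle. We require that $R$ has no separating triangle, that every chord of $R$ is incident with $b$, that $b$ is in no flaw, and that no vertex off the spine is fixed. Let $u(R)$ be the product of the weights of the vertices off the spine.

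Let $a=v_0,v_1,\dots,v_{k+1}=c$ be the neighbours of $b$ on the outer cycle of $R$, in order. They divide $R$ into $k+1$ \emph{sectors}, which are gadgets with spines $v_ibv_{i+1}$.

\begin{definition}
The gadget $R$ is \emph{tight} if $v_1,\dots,v_k$ are small and every sector is a triangle or a wheel. A sector $S$ with spine $v_ibv_{i+1}$ is a \emph{wheel} if $b$ has exactly one interior neighbour $h$ in $S$, and $S-b$, with spine $v_ihv_{i+1}$, is a tight gadget with at least two sectors, the first and last of which are triangles.
\end{definition}

We say that $R$ \emph{ends badly} if its last sector is a triangle and $v_kc$ is a flaw with head $c$.

Fix an admissible colour of $a$. The \emph{matrix} $F$ of $R$ has rows indexed by any four colours of $b$, and columns indexed by the three or four colours of $c$. (If $b$ or $c$ is fixed, pad its list.) An entry is the number of colourings of $R-\{ab,bc\}$ with the given colours on the spine, divided by $u(R)$.

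A matrix has \emph{type $Q$} if it has one zero column and all other entries are $1$. It has \emph{type $W$} if all entries are $1$ except for at most two zeros, which lie in different rows. These types refer to the admissible columns only. With columns $p,q,q',s$, and up to the order of the rows, put
\[
X_1=\begin{pmatrix}1&1&1&1\\1&1&1&0\\1&0&0&1\\0&1&1&0\end{pmatrix},\qquad
X_2=\begin{pmatrix}1&2&2&1\\1&2&2&0\\1&0&0&1\\1&0&0&1\end{pmatrix}.
\]
We say that $F$ \emph{dominates a mixture} of some matrices if it is entrywise at least a convex combination of them. All our counts are linear and increasing in $F$, so the terms of a mixture can be treated one at a time.

\begin{lemma}\label{coarse}
Let $R$ be a tight gadget with $k+1$ sectors and matrix $F$.
\begin{enumerate}[(i)]
\item If $k=0$ and $R$ does not end badly, then $F$ dominates a mixture of types $Q$ and $\alpha^{-1}W$. The second type is needed only if $c$ is the head of a flaw of $R$.
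\item If $k\ge1$, then $F$ dominates a mixture of types $\alpha^{-1}W$, $\alpha^{-1}X_1$ and $\alpha^{-1}X_2$. The last two are needed only if $R$ ends badly.
\item If $R$ is a wheel, then $F$ dominates a mixture of matrices in which all rows but at most one are \emph{good}. A row is good if all its entries are at least $1/\lambda$; when $c$ is the head of a flaw of $R$, three such entries suffice.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $v(R)$. Parts (i) and (ii) have the following consequence.
\begin{quote}
$(*)$ If $R$ does not end badly, then on the admissible columns each row of $F$ dominates a mixture of $0/1$ rows with at most one zero. In particular, any two admissible entries of a row sum to at least $1$.
\end{quote}
The lemma is clear for a triangle.

\emph{Suppose $R$ is a wheel.} Apply (ii) to $R-b$, using as rows four colours of $h$ compatible with $a$. Consider a term $\alpha^{-1}A$. An entry of $\lambda F$ is at least a column sum of $A$ with two rows omitted: the one conflicting with the colour of $c$, and the one conflicting with the colour of $b$.

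If $A$ has type $W$, a column with $j$ zeros contributes at least $2-j$. Thus $\lambda F$ is at least the sum of two matrices of type $Q$, whose zero columns do not depend on the colour of $b$. This gives (i), as $\lambda\le2$. A column with two zeros still contributes $1$ for all but one colour of $b$, which gives (iii).

If $A=X_1$, then $F\ge1/\lambda\ge2/3$ on the three admissible columns. So $F$ dominates the average of three matrices of type $Q$, and every row is good.

If $A=X_2$, column $p$ contributes at least $2$ and column $s$ at least $1$. Since conflicts form a matching, the first two rows of $X_2$ can be assigned to $q$ and $q'$, one each, compatibly. Each of these two colours of $h$ conflicts with at most one colour of $b$, and not with the same one. Hence $\lambda F$ is at least twice a matrix of type $W$. This gives (i), since $2/\lambda\ge1/\alpha$. Together with column $s$, it gives (iii).

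\emph{Suppose $k\ge1$ and $R$ does not end badly.} Let $R'$ be the gadget with spine $v_1bc$, and consider a term of the matrix of the first sector. (If that sector ends badly, its matrix has two columns of ones.) An \emph{option} for a row is a colour of $v_1$ that has entry at least $1$, is compatible with the row, and is admissible in $R'$. Every row has an option, and two rows have two options.

By $(*)$ for $R'$, each row of $\alpha F$ dominates a mixture of $0/1$ rows with at most one zero. If the reverse of $R'$ does not end badly, then $(*)$ for the reverse shows that the two rows with two options are at least $1$ in every admissible column. This proves (ii).

Otherwise the second sector is a triangle and $v_1v_2$ is a flaw with head $v_1$. The term has type $Q$ and allows three of $p,q,q',s$. Every row keeps at least two of these. Any two colours of the head allow all three colours of $v_2$, except for the pairs $\{q,q'\}$ and $\{p,s\}$, which allow two. At most one row keeps only such a pair. So the first two sectors give a term $\alpha^{-1}W$. If $v_2\ne c$, we repeat the preceding argument at $v_2$, which is in no further flaw.

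\emph{Suppose $k\ge1$ and $R$ ends badly.} The matrix of the gadget with spine $abv_k$ dominates a mixture of types $Q$ and $W$. For one term, let $O_r\subseteq\{1,2,3\}$ be the set of colours of the tail $v_k$ that have entry $1$ in row $r$ and are compatible with $r$. Each $O_r$ is nonempty. For type $W$, let rows 1 and 2 have no zero. For type $Q$, let them conflict with neither nonzero column. Then $|O_1|,|O_2|\ge2$, so these rows allow $p$, $q$ and $q'$.

If no $O_r$ equals $\{2\}$, every row allows $q$ and $q'$, and $\alpha F$ dominates type $W$. So let $O_3=\{2\}$. Then $2\in O_1\cup O_2$, say $2\in O_1$. If $O_4\ne\{2\}$, we get $\alpha F\ge X_1$. If $O_4=\{2\}$, then the term has type $W$, and rows 3 and 4 conflict with the colours $1$ and $3$ in some order. Hence $O_1$ and $O_2$ both contain $\{1,3\}$, and $\alpha F\ge X_2$.
\end{proof}

Without flaws we need a sharper description. A matrix has \emph{type $T$} if it has three rows of ones and one row of zeros. It has \emph{type $E$} if, up to permutations, it is
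\[
\begin{pmatrix}0&1&1\\1&0&1\\1&1&2\\1&1&2\end{pmatrix},
\]
with the last column repeated when there are four columns.

\begin{lemma}\label{fine}
The matrix of a tight gadget without flaws dominates a mixture of types $Q$, $\alpha^{-1}E$ and $\alpha^{-1}T$.
\end{lemma}

\begin{proof}
Consider a wheel sector. For colours $i,j$ of the ends of its spine, let $m_{ij}$ be the least entry of its matrix over all colours of $b$. The wheel case above, applied from both ends, shows that the matrix with entries $\max(0,1-m_{ij})$ has all row and column sums at most $1$. By the Birkhoff--von Neumann theorem, such a nonnegative matrix is a convex combination of matrices of partial matchings. We may therefore replace every wheel by a triangle.

Now the factor $1/u(R)$ equals $\alpha^{-k}$, and the first sector gives type $Q$. It remains to show that adding a triangle takes each of the types $Q,E,T$ to a matrix dominating one of them. After adding conflicts and renaming, colours $1,2,3$ of $v_i$ conflict with the same colours of $v_{i+1}$, and each conflicts with a row.

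Type $Q$ gives type $E$. A row that keeps two colours of $v_i$ allows every colour of $v_{i+1}$. So type $T$ gives type $T$, and so does type $E$ if row 1 or row 2 keeps two colours. Otherwise, up to symmetry, rows 1 and 2 conflict with colours $2$ and $1$, or with colours $3$ and $1$. In the first case both keep colour $3$, and we get type $Q$. In the second case their new zeros are in columns 2 and 3. Rows 3 and 4 keep colours $1$ and $3$, with entries $1$ and $2$, so they become at least $(2,3,1)$ or $(2,3,1,3)$. This dominates type $E$.
\end{proof}

\section{Counting 5-Correspondence Colourings}\label{count}

Consider a board with no chords or separating triangles, an outer edge $xy$, and another outer vertex $a$ not adjacent to $y$. Each common interior neighbour $d$ of $a$ and $y$ cuts off a gadget with spine $ady$ that does not contain $x$. We say that $a$ is \emph{tied to $y$} if such gadgets exist and the largest one is tight.

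\begin{thm}\label{tech}
Let $G$ be a board.
\begin{enumerate}[(a)]
\item If the fixed vertices are the ends of an outer edge $xy$, then $Z(G)\ge w(G)$.
\item If $G$ is a gadget that is not tight, and the fixed vertices are those of its spine, then $Z(G)\ge\gamma w(G)$.
\item Suppose $G$ has no chords or separating triangles, its outer cycle is $x\dots ua\dots yx$, and its fixed vertices are $x,y,a$. Here $u=x$ is allowed. If $a$ conflicts with no colour of $u$, and $a$ is neither adjacent nor tied to $y$, then $Z(G)\ge\gamma w(G)$.
\end{enumerate}
\end{thm}

Suppose a chord splits a board $G$ into $G_1$ and $G_2$, with all fixed vertices in $G_1$. In $G_1$, discard the spare of any flaw lying in $G_2$. If (a) holds for smaller boards, then every colouring of $G_1$ has at least $w(G)/w(G_1)$ extensions to $G$. We call the passage from $G$ to $G_1$ \emph{trimming} the chord.

\subsection{Matrices on an Outer Edge}

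In this subsection $H$ is a board with no chords or separating triangles. Its outer cycle is $x\dots dt\dots yx$, where $x,d,t,y$ are distinct. Only $x$ and $y$ are fixed, and $d$ is large. For a matrix $A$ with rows indexed by the colours of $d$ and columns by all colours of $t$, put
\[
\langle A\rangle=\frac{w(d)w(t)}{w(H)}\sum_\varphi A(\varphi(d),\varphi(t)),
\]
where $\varphi$ ranges over the colourings of $H$. The type of $A$ here refers to all its columns.

\begin{lemma}\label{edge}
Suppose Theorem \ref{tech} holds for boards with at most $v(H)$ vertices.
\begin{enumerate}[(i)]
\item If $t$ is small and $A$ has type $Q$, then $\langle A\rangle\ge1/\beta$.
\item If $t$ is small and $A$ has type $W$, then $\langle A\rangle\ge1/\beta^2$. If also $t$ is in a flaw, then $\langle A\rangle\ge\alpha/\beta$.
\item If $t$ is small and in no flaw, and $A$ has type $E$ or $T$, then $\langle A\rangle\ge\alpha/\beta$.
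\item If $t$ is large and $A$ is $X_1$ or $X_2$, then $\langle A\rangle\ge1/\beta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $v(H)$. Note that
\[
1/\beta^2<\lambda/\beta^2=\alpha/\beta<1/\beta<2/\beta^2=\alpha^2<\alpha .
\]
A cell of $A$ is \emph{live} if its entry is at least $1$ and its two colours are compatible. A row or column is \emph{void} if its colour conflicts with $x$ or $y$. No colouring uses a void colour, so we may also regard its cells as live. There is at most one void row and at most one void column.

When $t$ is in no flaw, Theorem \ref{tech}(a) gives two bounds, by shrinking the lists of $d$ and $t$ and changing the conflicts on $dt$.
\begin{itemize}
\item[(A)] If the cells that are not live in some $3\times3$ submatrix form a matching, then $\langle A\rangle\ge\alpha^2$.
\item[(B)] If the live cells include the compatible pairs of a flaw with head $d$ and tail $t$, then $\langle A\rangle\ge\alpha^2/\lambda=\alpha/\beta$.
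\end{itemize}

A \emph{star with centre $t$} is a set of three live cells in an admissible column. A \emph{star with centre $d$} is a set of three live cells in a row; we consider these only when $t$ is in no flaw, and not in case (i). The centre is \emph{tied} if $t$ is tied to $y$, or $d$ is tied to $x$, respectively.

\begin{claim}\label{tied}
If $A$ has a star with a tied centre, then the lemma holds.
\end{claim}

\begin{proof}
We treat the centre $t$. The argument for $d$ is the same, except that $X_1$ and $X_2$ do not arise. Let $R$ be the tight gadget in the definition, with spine $yd't$. Apply Lemma \ref{coarse} to $R$ and consider one term.

Suppose the term dominates type $Q$. Delete the vertices of $R$ off its spine, discard any spare of $t$, and add an edge $yt$ that forbids the zero column. The new board is smaller and has no chords. It has no separating triangle, because $R$ was largest. So induction gives the bound. If $t$ was in a flaw, that flaw has gone, which supplies the extra factor $\lambda$ in (ii).

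Suppose the term is $\alpha^{-1}X_1$, or has type $\alpha^{-1}W$ with no two zeros in one column. The star's colour of $t$ leaves two compatible colours of $d'$, each with entry $\alpha^{-1}$. Delete $t$ and the vertices of $R$ off its spine. Both $d$ and $d'$ become small, so by Theorem \ref{tech}(a) the star contributes at least $\alpha^{-1}\alpha^2/\beta=\alpha/\beta$. In case (i) there are two stars, and $2\alpha/\beta\ge1/\beta$.

Finally, suppose the term is $\alpha^{-1}X_2$. Then $t$ is the head of a flaw in $R$, and $A$ has at least two columns of ones. If $p$ or $s$ is such a column, the previous argument applies to it. With the factor $\lambda$ from the flaw, it gives $\lambda\alpha/\beta=\alpha^2$.

We may therefore assume that $A$ has type $W$, with ones in columns $q$ and $q'$. There are distinct colours $h,h'$ of $d'$, compatible with $q,q'$ respectively, whose entries in $X_2$ are $2$. Let $K$ be obtained by deleting $t$ and the vertices of $R$ off its spine. Colouring $(t,d')$ by $(q,h)$ or by $(q',h')$ gives two list assignments for $K$. In both, $d'$ is fixed, $d$ is small, and the other neighbours of $t$ are large. Let $\rho$ be their total number of colourings, divided by their common weight. The term contributes at least $2\alpha\rho$, so it suffices to show that $\rho\ge1/(2\beta)$.

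No chord of $K$ is incident with $y$. After trimming all chords, $K$ is a gadget with spine $d'yx$. If it is not tight, then $\rho\ge\gamma$ by Theorem \ref{tech}(b). So assume it is tight. It then has no large vertex. If $d$ has been trimmed away, the two assignments differ only at $d'$, and Theorem \ref{tech}(a) with $d'$ small gives $\rho\ge\alpha$.

Otherwise $K$ is a wheel, and the interior neighbour $z$ of $y$ is adjacent to $x$, $d'$ and $d$. Apply Lemma \ref{coarse} to the gadget with spine $xzd$, using all four colours of $d$.
\begin{itemize}
\item For a term of type $Q$, some nonzero column is compatible with $q$ and $h$. Some row is then compatible with this colour of $d$, with $h$, and with $y$.
\item For a term of type $\alpha^{-1}W$, some row without zeros is compatible with $y$. It is compatible with $h$ or $h'$, say $h$. Some colour of $d$ is compatible with this row, with $q$, and with $h$.
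\end{itemize}
In both cases $\rho\ge1/(\alpha\beta)$.
\end{proof}

From now on assume that no star has a tied centre. Consider a star whose row or column is not void. Fix the centre to that colour, and give the other end of $dt$ the three colours of the star.

If the centre is adjacent to a fixed vertex, delete it. Theorem \ref{tech}(a) shows that the star contributes at least $\alpha$. Otherwise Theorem \ref{tech}(c) shows that it contributes at least $\gamma\alpha=1/\beta^2$, and at least $\lambda/\beta^2$ if the centre is in a flaw.

Consequently, two stars in different columns contribute at least $2/\beta^2$ together, even if one column is void. The same holds for rows. This proves (i).

\begin{claim}\label{void}
Suppose $d$ is adjacent to $x$ and $t$ is in no flaw. Let $(r,c_1)$, $(r,c_2)$, $(r',c_3)$ be live cells in distinct columns, where neither $r$ nor $r'$ is void and possibly $r=r'$. Then the first two cells contribute at least $1/\beta^2$, or $\langle A\rangle\ge\alpha/\beta$.
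\end{claim}

\begin{proof}
Fix $d$ to $r$, and give $t$ the colours $c_1,c_2$ and a dummy. Then $H$ is a gadget with spine $dxy$. If it is not tight, Theorem \ref{tech}(b) gives $\gamma\alpha=1/\beta^2$.

Otherwise $x$ and $d$ have degree three, and a vertex $z$ is adjacent to $x,y,d,t$. Fix $z$ to a colour compatible with $x$, $y$, $r$ and $r'$. Delete $x$ and $d$, and give $t$ the colours $c_1,c_2,c_3$. Every colouring of the resulting board extends to $d$ through one of the three cells. Theorem \ref{tech}(a), with fixed edge $zy$, gives $\alp\beta^{-1}$ for $\langle A\rangle$, where $\alp=\alpha$.
\end{proof}

We prove (iv). Row 1 contains a star, so assume it is void. Row 2 has two live cells among $p,q,q'$. In $X_1$ the third of these columns has a live cell outside row 1, and in $X_2$ column $s$ has one. Claim \ref{void} applies.

We turn to (ii) and (iii). Type $T$ is covered by (A). If $t$ is in a flaw, then no column is void and an admissible column has no zero, so one star suffices. By (i), we may now assume that $A$ has three columns, with zeros exactly at $(1,1)$ and $(2,2)$.

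Suppose column 3 is void. Choose two live cells in each of columns 1 and 2. If they occupy two rows, we have two stars with centre $d$. If they occupy three rows, (A) applies. If they occupy four, (B) applies. Each outcome gives at least $\alpha/\beta$.

So assume column 3 is not void. It contains a star, which proves (ii). Let $A$ have type $E$. Add conflicts so that every column conflicts with a row, leaving exactly one row without conflicts. By symmetry this is row 1 or row 4.

Suppose it is row 1. Rows 1, 3 and 4 each have at most one cell that is not live. If neither row 3 nor row 4 conflicts with column 1, then (A) applies. Otherwise, say row 3 does. Then $(2,1)$ is live, and (B) applies with rows $1,3,4,2$ as $q,q',p,s$.

Suppose it is row 4. This row contains a star. If it is not void, its contribution adds to that of column 3, since $A(4,3)=2$. This gives $2/\beta^2$. If it is void, take the two cells of row 3 without a conflict. The remaining column has a live cell in row 1 or row 2, so Claim \ref{void} applies. Since $A(3,3)=2$, the contribution of these two cells adds to that of column 3. Thus $\langle A\rangle\ge\alpha/\beta$ in either outcome of the claim.
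\end{proof}

\subsection{Proof of Theorem \ref{tech}}

We use induction on $v(G)$. For each value of $v(G)$ we prove (c), then (b), then (a).

\begin{proof}[Proof of (c)]
Let $P$ be the outer path from the successor of $a$ to $y$. List the interior neighbours of $a$ in order, starting next to $u$. The last has a neighbour on $P$. Let $d$ be the first that does, and let $t$ be its neighbour on $P$ closest to $y$. Let $R$ be the gadget with spine $adt$ not containing $x$, and suppose it has $f$ flaws. Obtain $G'$ by deleting $a$ and the vertices of $R$ off its spine. Then $d$ is large in $G'$, and $u$ keeps its list.

If $R$ is not tight, apply (a) to $G'$, using only colours of $t$ admissible in $R$. Then apply (b) to $R$. This gives $Z(G)\ge\gamma w(G)$.

So assume $R$ is tight. Then $t\ne y$, since $a$ is not tied to $y$. By the choice of $d$ and $t$, no chord of $G'$ has an end on $P$. Trimming all chords therefore leaves a board $H$ as in Lemma \ref{edge}. Let $F$ be the matrix of $R$, with rows the four remaining colours of $d$. It suffices to prove
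\begin{equation}\label{goal}
\langle F\rangle\ge\gamma\beta\,w(t)\lambda^{-f}=w(t)\lambda^{-1-f}.
\end{equation}

Suppose $t$ is small. The right side of \eqref{goal} is $\lambda^{-f}/\beta$, and terms of type $Q$ satisfy it by Lemma \ref{edge}(i). There are three cases for the other terms.
\begin{itemize}
\item If $f\ge1$, use Lemma \ref{coarse}. By Lemma \ref{edge}(ii) and (iv), each term gives at least $\alpha^{-1}\beta^{-2}=1/(\lambda\beta)$. For $X_1$ and $X_2$ we regard $t$, with its spare, as a large vertex of $H$.
\item If $f=0$ and $t$ is in a flaw of $H$, use Lemmas \ref{coarse} and \ref{edge}(ii).
\item If $f=0$ and $t$ is in no flaw, use Lemmas \ref{fine} and \ref{edge}(iii).
\end{itemize}
In the last two cases each term gives at least $\alpha^{-1}\cdot\alpha/\beta=1/\beta$.

Suppose $t$ is large. The right side of \eqref{goal} is $\lambda^{-f}/\alpha$. By (a), a $3\times3$ block of ones contributes at least $\alpha^2$, and a $4\times3$ or $3\times4$ block contributes at least $\alpha\beta\ge1/\alpha$. This handles types $Q$ and $\alpha^{-1}T$. If $f\ge1$, use Lemma \ref{coarse}. Type $W$ contains a $3\times3$ block, so $\alpha^{-1}W$ gives at least $\alpha\ge1/(\lambda\alpha)$. If $f=0$, use Lemma \ref{fine}. Type $E$ is the sum of two $3\times3$ blocks, so $\alpha^{-1}E$ gives at least $2\alpha\ge1/\alpha$.
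\end{proof}

\begin{proof}[Proof of (b)]
Let the spine be $abc$.

\emph{Suppose $G$ has several sectors.} If some sector is not tight, colour the parts before and after it by (a), with fixed edges $ab$ and $bc$. Then apply (b) to that sector.

Otherwise some $v_i$ is large. Choose the first one, so that the gadget with spine $abv_i$ is tight. By $(*)$, the row for the colour of $b$ dominates a mixture of rows allowing three colours of $v_i$. Apply (a) to the rest of $G$, with $v_i$ small. This gives $Z(G)\ge(\alpha/\beta)w(G)\ge\gamma w(G)$.

We may now assume that $G$ has no chords. If $ac$ is an edge, delete $a$ and apply (a). So assume it is not.

\emph{Suppose $b$ has exactly one interior neighbour $h$.} Two colours of $h$ are compatible with $a,b,c$. If $G-b$, with spine $ahc$, is not tight, induction gives $Z(G)\ge(2\gamma/\beta)w(G)$.

If $G-b$ is tight, then its first or last sector is a wheel, since $G$ is not tight. By symmetry let it be the first, with spine $ahv$. In each term from Lemma \ref{coarse}(iii), one of the two colours of $h$ is a good row. Fix $h$ to it. If $v\ne c$, apply (a) to the remaining sectors with fixed edge $hc$, giving $v$ the colours whose entries are at least $1/\lambda$. Whether or not $v=c$, we get $Z(G)\ge w(G)/(\lambda\beta)=\gamma w(G)$.

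\emph{Suppose $b$ has at least two interior neighbours.} If $a$ and $c$ have no common interior neighbour, apply (c) with $u=x=b$ and $y=c$. Otherwise let $d$ be one. It is not adjacent to $b$, as there is no separating triangle.

The path $adc$ splits $G$ into two parts. To the part without $b$, add an edge $ac$ without conflicts so that $d$ is interior, and colour it by (a). The other part is bounded by the chordless cycle $abcd$. In it, $a$ and $d$ have exactly one common neighbour. Deleting $a$ and $d$ leaves a board with fixed edge $bc$, in which this neighbour is small and the other new outer vertices are large. By (a), $Z(G)\ge(\alpha/\beta)w(G)\ge\gamma w(G)$.
\end{proof}

\begin{proof}[Proof of (a)]
If $G$ is a triangle, the bound holds because $1\ge\alpha$ and $2\ge\beta$. Chords can be trimmed. If $G$ has a separating triangle, first colour $G$ without the triangle's interior, by induction. Then delete one vertex of the triangle and apply (a) to the rest of it together with its interior. So assume $G$ is not a triangle and has no chords or separating triangles. Let $v\ne y$ be the other outer neighbour of $x$.

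Suppose $v$ is large. Let $z$ be the interior vertex forming a face with $xy$. Delete $x$, which makes $v$ small. Fix $z$ to each of three colours compatible with $x$ and $y$. Induction gives
\[
Z(G)\ge\frac{3\alpha}{\beta^2}\,w(G)=w(G).
\]

Suppose $v$ is small. If $v$ is adjacent to $y$, colour $v$, delete it and use induction. Otherwise regard $G$ as a gadget with spine $yxv$. Two admissible colours of $v$ are compatible with $x$. If the gadget is not tight, (b) gives
\[
Z(G)\ge\frac{2\gamma}{\alpha}\,w(G)=w(G).
\]
If it is tight, it is a wheel, and $(*)$ gives $Z(G)\ge u(G)\ge w(G)$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{triangle}]
Shrink the lists to size five, keeping the prescribed colours. Add edges without conflicts to obtain a plane triangulation. Consider a side of the triangle containing $m\ge1$ vertices. Deleting one vertex of the triangle turns that side into a board with a fixed outer edge and weight $\beta^m$. Apply Theorem \ref{tech}(a) to each such side.
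\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the graph is a triangulation. A triangle has at least $5\cdot4\cdot3=60$ colourings, and Theorem \ref{triangle} applies to each.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minor}]
By Wagner's theorem \cite{W}, an edge-maximal $K_5$-minor-free graph on at least four vertices is built from plane triangulations and copies of the cubic Wagner graph by pasting along triangles and edges. Colour the pieces in turn, so that each later piece has only an edge or a triangle precoloured.

In a triangulation, extend a precoloured edge to a triangle in at least three ways, and use Theorem \ref{triangle}. In a Wagner graph, colour greedily with at least two choices per vertex. Every vertex contributes a factor of at least $\beta$, and the first three vertices of the first piece contribute at least $60$.
\end{proof}

\section{Further Directions}\label{further}

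The optimal base in Theorem \ref{main} lies between $18^{1/6}$ and $2$. We were unable to prove or disprove the natural sharp statement.

\begin{conj}
A planar graph on $n\ge3$ vertices has at least $60\cdot2^{n-3}$ colourings for every 5-correspondence assignment.
\end{conj}

Improving the base in Theorem \ref{triangle} cannot settle this. Precolour a face of the octahedron. Choose the matchings so that each other vertex loses colours $4$ and $5$, and put identity matchings on the opposite face. There are exactly six extensions, so the base in Theorem \ref{triangle} is at most $6^{1/3}<1.818$. A proof of the conjecture along these lines would have to average over the colourings of the triangle.

\end{document}
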